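\documentclass[a4paper,10pt,oneside,preprint]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal A}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spa}{span}

\begin{document}

\begin{frontmatter}
\title{Optimal approximation of periodic functions in the sup-norm:\\
a proof by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cobos, K\"uhn and Sickel determined the approximation numbers of the embeddings of weighted Hilbert
spaces of periodic functions into $L_\infty(\T^d)$, $C(\T^d)$ and the Wiener algebra. We give a short
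proof of their formula, for all admissible weights and with the exact constant. The lower estimate is
obtained from one trigonometric polynomial, which is found by solving systems of linear equations with
more unknowns than equations. No operator ideals, reproducing kernels or inequalities for singular
numbers are needed.
\end{abstract}
\end{frontmatter}


\section{Introduction}

The approximation numbers of an embedding measure how well a class of functions can be recovered by
linear methods of a given rank. For functions of many variables their order of decay is of limited use
unless the constants are known as well. For periodic Sobolev spaces and the $L_2$-norm, these constants
were studied by K\"uhn, Sickel and Ullrich \cite{KSU1,KSU2}.

Cobos, K\"uhn and Sickel \cite[Theorem~3.4]{CKS} carried such results over to the sup-norm by means of
an exact formula. If the norm of the source space is a weighted $\ell_2$-norm of the Fourier
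coefficients, then the $n$-th approximation number in $L_\infty$ is the $\ell_2$-norm of the tail,
starting at $n$, of the approximation numbers in $L_2$. This formula has since been used to show that
function values are essentially as good as general linear information for this problem, see Geng and
Wang \cite{GW}.

The substance of the formula is the lower estimate, and we know of two ways to prove it. The one in
\cite{CKS}, which is related to work of Osipenko and Parfenov \cite{OP}, combines absolutely
$2$-summing operators with the additivity of singular numbers. The other goes back to Ismagilov
\cite{Is}. It expresses the pointwise error through the reproducing kernel, integrates, and concludes
with an extremal property of sums of eigenvalues. For lower bounds of this type we also refer to Kuo,
Wasilkowski and Wo\'zniakowski \cite{KWW}, Kunsch \cite[Proposition~3.10]{Ku} and, recently, Neumayer,
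Pozharska and Ullrich \cite{NPU}.

Here we give a proof which needs neither set of tools. In the null space of the approximating operator
we pick orthonormal trigonometric polynomials one at a time, the one with index $j$ being built from the
$j$ frequencies of smallest weight. Each of them supplies one term of the tail, and an explicit linear
combination of them has the required sup-norm. The individual steps are classical, and their sources
are given in Remark~\ref{credit}. Our contribution is their combination, which we have not found in the
literature on this problem.

Section~2 fixes the notation, and Section~3 contains the complete proof. In Section~4 we show that the
same argument gives the embedding criterion and the abstract lower estimate of \cite{CKS}.


\section{Preliminaries}

The torus $\T^d=[0,2\pi]^d$ carries the normalized measure $(2\pi)^{-d}dx$. Thus the functions
$e^{ikx}$, $k\in\Z^d$, are orthonormal in $L_2(\T^d)$, and $\widehat f(k)$ denotes the corresponding
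Fourier coefficient of $f\in L_1(\T^d)$. Given weights $w(k)>0$, $k\in\Z^d$, we write $F_d(w)$ for the
space of all $f\in L_1(\T^d)$ with
\[
\|f|F_d(w)\|:=\Big(\sum_{k\in\Z^d}w(k)^2\,|\widehat f(k)|^2\Big)^{1/2}<\infty\,.
\]
This norm comes from an inner product, to which the word \emph{orthogonal} refers in Section~3.

The \emph{Wiener algebra} $\ca(\T^d)$ is defined by the norm
$\|f|\ca(\T^d)\|=\sum_k|\widehat f(k)|$. Its elements are identified with the continuous sums of their
Fourier series. Throughout, $G_d$ is a Banach space such that
\begin{equation}\label{G}
\ca(\T^d)\hookrightarrow G_d\hookrightarrow L_\infty(\T^d)\,,\quad
\text{both embeddings having norm at most }1\,.
\end{equation}
In particular, $G_d$ may be $\ca(\T^d)$, $C(\T^d)$ or $L_\infty(\T^d)$.

For a bounded linear operator $T:X\to Y$ and $n\in\N$, the \emph{approximation number} $a_n(T)$ is the
infimum of $\|T-A\|$ over all bounded linear $A:X\to Y$ with $\rank A<n$. The formal identity is denoted
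by $I_d$.

If $\sum_k w(k)^{-2}<\infty$, then for each $\varepsilon>0$ only finitely many $k$ satisfy
$1/w(k)\ge\varepsilon$. Hence we can list the points of $\Z^d$ as $k^1,k^2,\dots$ in such a way that
\begin{equation}\label{order}
\sigma_1\ge\sigma_2\ge\dots\,,\qquad\text{where}\quad \sigma_j:=1/w(k^j)\,.
\end{equation}
The sequence $(\sigma_j)$ is the non-increasing rearrangement of $(1/w(k))_{k\in\Z^d}$.


\section{General results}

We begin with the upper estimate, which is the standard one for Fourier partial sums.

\begin{lem}\label{upper}
Let $\sum_k w(k)^{-2}<\infty$. Then $F_d(w)\hookrightarrow\ca(\T^d)$, and for all $n\in\N$
\[
a_n(I_d:F_d(w)\to\ca(\T^d))\le\Big(\sum_{j=n}^\infty\sigma_j^2\Big)^{1/2}\,.
\]
\end{lem}

\begin{proof}
Put $Sf(x)=\sum_{j<n}\widehat f(k^j)\,e^{ik^jx}$. Then $\rank S<n$, and the Cauchy--Schwarz inequality
gives
\[
\|f-Sf|\ca(\T^d)\|=\sum_{j=n}^\infty\sigma_j\cdot w(k^j)|\widehat f(k^j)|
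\le\Big(\sum_{j=n}^\infty\sigma_j^2\Big)^{1/2}\|f|F_d(w)\|\,.
\]
The case $n=1$, where $S=0$, is the embedding.
\end{proof}

The lower estimate involves only finitely many frequencies, so the weights may be arbitrary.

\begin{lem}\label{lower}
Let $1\le n\le N$, and let $k^1,\dots,k^N\in\Z^d$ be distinct and ordered as in \eqref{order}. For every
linear map $A$ on $F_d(w)$ with $\rank A<n$ there is a trigonometric polynomial $g\ne0$ such that
\[
Ag=0\qquad\text{and}\qquad
\|g|L_\infty(\T^d)\|\ge\Big(\sum_{j=n}^N\sigma_j^2\Big)^{1/2}\|g|F_d(w)\|\,.
\]
\end{lem}

\begin{proof}
{\em Step 1.} Let $E_j=\spa\{e^{ik^1x},\dots,e^{ik^jx}\}$. For $j=n,\dots,N$ in turn, we choose
$f_j\in E_j$ with $\|f_j|F_d(w)\|=1$ such that
\[
Af_j=0\qquad\text{and}\qquad f_j\perp f_n,\dots,f_{j-1}\,.
\]
This is possible, because these are at most $(n-1)+(j-n)=j-1$ homogeneous linear equations on a space of
dimension $j$. All frequencies of $f_j$ have weight at most $1/\sigma_j$, so Parseval's identity gives
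$\|f_j|L_2(\T^d)\|\ge\sigma_j$.

{\em Step 2.} Let $x_0$ be a point at which the continuous function $h=\sum_{j=n}^N|f_j|^2$ attains its
maximum. The maximum is not smaller than the mean value, whence
\[
h(x_0)\ge\sum_{j=n}^N\|f_j|L_2(\T^d)\|^2\ge\sum_{j=n}^N\sigma_j^2>0\,.
\]
Now put $g=\sum_{j=n}^N\overline{f_j(x_0)}\,f_j$. Then $Ag=0$ and $g(x_0)=h(x_0)$, and by orthonormality
$\|g|F_d(w)\|^2=h(x_0)$. Since $g$ is continuous,
\[
\|g|L_\infty(\T^d)\|\ge g(x_0)=h(x_0)^{1/2}\,\|g|F_d(w)\|\,.\qedhere
\]
\end{proof}

The two lemmata together give the formula of Cobos, K\"uhn and Sickel.

\begin{thm}\label{main}
Assume that $\sum_{k\in\Z^d}w(k)^{-2}<\infty$, and let $(\sigma_j)$ be the non-increasing rearrangement
of $(1/w(k))_{k\in\Z^d}$. If $G_d$ is $\ca(\T^d)$, $C(\T^d)$, $L_\infty(\T^d)$, or any other space
satisfying \eqref{G}, then
\[
a_n(I_d:F_d(w)\to G_d)=\Big(\sum_{j=n}^\infty\sigma_j^2\Big)^{1/2}\qquad\text{for all }n\in\N\,.
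\]
\end{thm}

\begin{proof}
The inequality ``$\le$'' follows from Lemma~\ref{upper} and the first embedding in \eqref{G}.
Conversely, let $A:F_d(w)\to G_d$ have rank less than $n$, and let $N\ge n$. The polynomial $g$ of
Lemma~\ref{lower} satisfies $(I_d-A)g=g$, so the second embedding in \eqref{G} gives
\[
\|I_d-A\|\ge\frac{\|g|L_\infty(\T^d)\|}{\|g|F_d(w)\|}\ge\Big(\sum_{j=n}^N\sigma_j^2\Big)^{1/2}\,.
\]
It remains to let $N\to\infty$.
\end{proof}

\begin{rmk}\label{credit}
(i) Step~1 repeats the dimension count behind the Courant--Fischer principle. Orthonormal systems
adapted to a chain of subspaces occur in Wielandt's extremum principle \cite{Wi}, and a similar
inductive choice is used for Weyl numbers in \cite[Section~2.7]{Pi}. Step~2 is the classical argument
that a subspace of large dimension contains a function whose sup-norm is large compared with its
$L_2$-norm, cf.\ Grothendieck \cite{Gr}. Some form of this averaging is present in both earlier
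approaches.

(ii) The proof in \cite{CKS} uses the $2$-summing norm of $L_\infty\to L_2$, the equality of
$2$-summing and Hilbert--Schmidt norms on Hilbert spaces, and the additivity of singular numbers. For
the upper estimate it quotes the approximation numbers of diagonal operators from $\ell_2$ to $\ell_1$.
None of these results is needed above.

(iii) The shorter of the earlier proofs is the one in the manner of Ismagilov, which in the present
setting runs as follows. Let $K$ be the reproducing kernel of $F_d(w)$, and let $u_1,\dots,u_m$, $m<n$,
be an orthonormal basis of $(\ker A)^\perp$. One identifies the squared norm of the evaluation at $x$ on
$\ker A$ as $K(x,x)-\sum_\ell|u_\ell(x)|^2$ and integrates. One must then still show that
\[
\sum_{\ell=1}^m\|u_\ell|L_2(\T^d)\|^2\le\sum_{j<n}\sigma_j^2\,.
\]
This is Ky Fan's maximum principle \cite{Fa}, or a separate argument with Bessel's inequality and a
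rearrangement. That proof thus reaches the tail as a difference of two sums, and it has to deal with an
arbitrary orthonormal system. In Lemma~\ref{lower} we choose the system ourselves, inside $\ker A$, and
the tail is obtained term by term. The kernel, the orthogonal decomposition and the maximum principle
all drop out, and every sum is finite.
\end{rmk}


\section{Applications}

The results of this section are not needed for Theorem~\ref{main}. They are known from \cite{CKS}, and
we include them to show that the elementary method loses no generality.

\subsection{Existence of the embeddings}

The following criterion contains \cite[Theorem~3.1]{CKS}.

\begin{cor}
Let $G_d$ satisfy \eqref{G}. If $F_d(w)\hookrightarrow G_d$ boundedly, then $\sum_kw(k)^{-2}<\infty$.
Conversely, if this sum is finite, then $F_d(w)\hookrightarrow G_d$ compactly.
\end{cor}

\begin{proof}
Suppose that the embedding is bounded. Order any finite set $\Lambda\subset\Z^d$ as in \eqref{order} and
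apply Lemma~\ref{lower} with $n=1$ and $A=0$. This gives $\sum_{k\in\Lambda}w(k)^{-2}\le\|I_d\|^2$, a
bound independent of $\Lambda$. Conversely, if the sum is finite, then Lemma~\ref{upper} shows that
$I_d$ is a norm limit of operators of finite rank.
\end{proof}

\subsection{Operators on arbitrary Hilbert spaces}

Let $H$ be a Hilbert space, $(\Omega,\Sigma,\nu)$ a measure space with $0<\nu(\Omega)<\infty$, and
$T:H\to L_\infty(\nu)$ a bounded linear operator. We put
\[
s_j=\sup_{E\subset H,\ \dim E=j}\ \ \min_{f\in E,\ \|f|H\|=1}\|Tf|L_2(\nu)\|\,,
\]
and $s_j=0$ if $j>\dim H$.

\begin{prop}\label{abstract}
For all $n\in\N$ one has\quad $\displaystyle \sum_{j=n}^\infty s_j^2\le\nu(\Omega)\,a_n(T)^2$.
\end{prop}

\begin{proof}
Let $\rank A<n$ and $0<\theta<1$. It is enough to consider finite sums over $n\le j\le N$ with
$N\le\dim H$. Take subspaces $E_j$ of dimension $j$ on which $\|Tf|L_2(\nu)\|\ge\theta s_j\|f|H\|$.
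The dimension count in Step~1 of Lemma~\ref{lower} does not require them to be nested. It yields
orthonormal vectors $f_j\in E_j\cap\ker A$, $j=n,\dots,N$.

Fix representatives $v_j$ of $Tf_j$. For each vector $c=(c_n,\dots,c_N)$ we have, almost everywhere,
\[
\Big|\sum_{j=n}^Nc_jv_j(x)\Big|\le\|T-A\|\,\Big(\sum_{j=n}^N|c_j|^2\Big)^{1/2}\,.
\]
Outside a single null set this holds for a countable dense set of vectors $c$, and hence for all $c$.
The choice $c_j=\overline{v_j(x)}$ gives $\sum_j|v_j(x)|^2\le\|T-A\|^2$ almost everywhere. Integrating,
we obtain
\begin{equation}\label{HS}
\sum_{j=n}^N\|Tf_j|L_2(\nu)\|^2\le\nu(\Omega)\,\|T-A\|^2\,.
\end{equation}
The left-hand side is at least $\theta^2\sum_{j=n}^Ns_j^2$. Now let $\theta\to1$ and take the supremum
over $N$ and the infimum over $A$.
\end{proof}

\begin{rmk}
For $A=0$ the derivation of \eqref{HS} applies to every finite orthonormal system in $H$. So
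$T:H\to L_2(\nu)$ is Hilbert--Schmidt, and by the Courant--Fischer principle the $s_j$ are its singular
numbers. Hence Proposition~\ref{abstract} is exactly \cite[Lemma~3.3]{CKS}.
\end{rmk}


\end{document}
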